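\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{claim}{Claim}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\lf}{\operatorname{lf}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\pr}{\mathbb{P}}

\title{The global resilience of the path cover number in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_k(G)$ denote the least number of edges that must be deleted from $G$ so that at least $k$ vertex disjoint paths are needed to cover its vertices. Frieze asked for the value of $r_k(G)$ when $G$ is a random graph above the Hamiltonicity threshold, and whether it equals $k(\delta(G)-1)$.

We determine $r_k(G)$ exactly. With high probability, for every graph of minimum degree at least $2$ in the random graph process and for every $k$, the number $r_k$ is the cost of a cheapest obstruction of Tutte--Berge type. In $G(n,p)$ it is optimal to isolate $k-1$ vertices whenever $k\le n/25$, so the suggested formula is false in general. We also find the asymptotic value of $r_k$ for all $k$. It undergoes a transition at $k=n/5$.

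As a consequence we determine the largest size of a subgraph of $G(n,p)$ with a given matching number, down to the Hamiltonicity threshold. This extends a theorem of Raz.
\end{abstract}

\section{Introduction}

Few properties of random graphs are understood as precisely as Hamiltonicity. Let $G(n,p)$ be the binomial random graph on $[n]$, and let $\{G_t\}$ be the random graph process, in which the pairs of $[n]$ are added one at a time in a uniformly random order. Koml\'os and Szemer\'edi \cite{KS} and Bollob\'as \cite{B} proved that $G(n,p)$ is Hamiltonian with high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$. All logarithms are natural.} if and only if
\begin{equation}\label{eq:thr}
np-\log n-\log\log n\to\infty .
\end{equation}
Moreover, with high probability $G_t$ is Hamiltonian as soon as its minimum degree is $2$ \cite{B}.

Above the threshold, one may ask how many deletions the graph can withstand. The local version of this question, in which the deletions are limited at each vertex, was answered by Lee and Sudakov \cite{LS}, Montgomery \cite{M}, and Nenadov, Steger and Truji\'c \cite{NST}. For the global version, Y.~Alon \cite{YA} showed that typically $\delta(G)-1$ edges must be deleted to destroy every Hamilton cycle. We study how many deletions are needed to move the graph a prescribed distance away from Hamiltonicity.

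\begin{defin}
The \emph{path cover number} $\pc(G)$ is the least number of vertex disjoint paths that cover $V(G)$, where a single vertex counts as a path. For $1\le k\le |V(G)|$ let
\[
r_k(G)=\min\{|F| : F\subseteq E(G),\ \pc(G-F)\ge k\}.
\]
A set $F$ that attains this minimum is called \emph{$k$-optimal}.
\end{defin}

Deleting an edge raises $\pc$ by at most one. So if $G$ has a Hamilton path, then a $k$-optimal set leaves path cover number exactly $k$. The path cover number of a sparse random graph, with no edges deleted, was estimated by Y.~Alon and Krivelevich \cite{AK} and by Y.~Alon and Anastos \cite{AA}. In his survey \cite[Section 2.4]{F}, Frieze poses the problem of determining $r_k(G)$ for $G\sim G(n,p)$ above the Hamiltonicity threshold, and asks whether the answer is $k(\delta(G)-1)$.

This is also a Tur\'an problem. Indeed, $e(G)-r_k(G)$ is the largest size of a subgraph of $G$ that contains no linear forest with $n-k+1$ edges. For the complete graph it was solved by Ning and Wang \cite{NW}. For random graphs, the closest results are the asymptotic bounds of Krivelevich, Kronenberg and Mond \cite{KKM} for long cycles, and an exact theorem of Raz \cite{R} for matchings, which we discuss below.

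Our answer is given in terms of the following obstruction.

\begin{defin}
A \emph{$k$-barrier} of $G$ is a partition $\pi=(S,W,Z)$ of $V(G)$ with $Z\neq\emptyset$ and $|S|=|W|+k-1$. Let $F_G(\pi)$ be the set of edges of $G$ that meet $S$ and miss $W$. The \emph{cost} of $\pi$ is $|F_G(\pi)|$, and $\beta_k(G)$ is the least cost of a $k$-barrier.
\end{defin}

Removing $W$ from $G-F_G(\pi)$ leaves at least $|S|+1=|W|+k$ components, while removing $W$ from $q$ disjoint paths leaves at most $q+|W|$ paths. Hence $r_k(G)\le\beta_k(G)$ for every graph. Equality can fail; for instance, it fails for $k=2$ in a triangle with a pendant edge at each vertex. Our first main result shows that it holds in random graphs, for all $k$ at once and from the moment that the graph becomes Hamiltonian.

\begin{thm}\label{thm:1}
Let $\{G_t\}$ be the random graph process on $[n]$. With high probability,
\[
r_k(G_t)=\beta_k(G_t)\qquad\text{for every $t$ with $\delta(G_t)\ge2$ and every $1\le k\le n$.}
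\]
In particular, if \eqref{eq:thr} holds and $G\sim G(n,p)$, then with high probability $r_k(G)=\beta_k(G)$ for all $k$.
\end{thm}

The conclusion fails just below the threshold. Suppose that $np-\log n\to\infty$ but $np-\log n-\log\log n\to-\infty$. Then $G(n,p)$ typically has at least five vertices of degree one, so $r_3=0$. It also typically has a matching that misses at most one vertex, so $\beta_3>0$.

Our second result describes the cheapest barriers. There are two extreme kinds. A barrier with $W=\emptyset$ isolates $k-1$ vertices. A barrier with $|Z|\le2$ clears all edges, or all but one, from a set of $\lceil (n+k)/2\rceil$ vertices. Let $d_1\le\dots\le d_n$ be the degrees of $G$, and let $\iota_k(G)$ be the least number of edges that meet a set of $k-1$ vertices.

\begin{thm}\label{thm:2}
Suppose that \eqref{eq:thr} holds, let $G\sim G(n,p)$, and fix $\varepsilon>0$. With high probability the following hold for all $2\le k\le n$.
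\begin{enumerate}[label=(\roman*)]
\item If $d_{k-1}\le10^{-4}np$, then $r_k(G)=d_1+\dots+d_{k-1}$.
\item If $k\le n/25$, then $r_k(G)=\iota_k(G)$.
\item If $k\ge(1/5+\varepsilon)n$, then every cheapest $k$-barrier has $|Z|\le2$.
\item If $np\ge4\log n$, then every $k$-optimal set equals $F_G(\pi)$ for a $k$-barrier $\pi$ with $W=\emptyset$ or $|Z|\le2$. The first alternative holds when $k\le(1/5-\varepsilon)n$.
\end{enumerate}
\end{thm}

In particular $r_2(G)=\delta(G)$, which differs from $2(\delta(G)-1)$ whenever $\delta(G)\ge3$. Our third result gives the asymptotic value of $r_k$ over the whole range of $k$.

\begin{thm}\label{thm:3}
Suppose that \eqref{eq:thr} holds, let $G\sim G(n,p)$, and let $2\le k=k(n)\le n$. With high probability,
\[
r_k(G)=(1+o(1))\cdot
\begin{cases}
d_1+\dots+d_{k-1}&\text{if }k=o(n);\\
(\kappa-\kappa^2/2)\,n^2p&\text{if }k/n\to\kappa\in(0,1/5];\\
\frac18(1+\kappa)^2\,n^2p&\text{if }k/n\to\kappa\in[1/5,1].
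\end{cases}
\]
\end{thm}

Finally, we turn to matchings. Erd\H{o}s and Gallai \cite{EG} showed that, for $s<n/2$, a largest subgraph of $K_n$ with matching number at most $s$ consists either of the edges inside a set of $2s+1$ vertices, or of the edges that meet a set of $s$ vertices. Raz \cite{R} proved that this typically remains true in $G(n,p)$ when $np\ge8\log n$.

\begin{corol}
Suppose that \eqref{eq:thr} holds and let $G\sim G(n,p)$. With high probability, for all $0\le s<n/2$, the largest subgraphs of $G$ with matching number at most $s$ have $e(G)-\beta_{n-2s}(G)$ edges. If $np\ge4\log n$, then each of them has one of the two Erd\H{o}s--Gallai forms.
\end{corol}

\begin{proof}
Put $k=n-2s$. A graph on $[n]$ with matching number at most $s$ has no linear forest with more than $2s$ edges, so its path cover number is at least $k$. Conversely, a $k$-barrier $\pi$ satisfies $2|W|+|Z|=2s+1$, so $G-F_G(\pi)$ has matching number at most $|W|+(|Z|-1)/2=s$. Now apply Theorem \ref{thm:1} and Theorem \ref{thm:2}(iv), noting that $|Z|$ is odd and that the case $k=1$ is trivial.
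\end{proof}

\paragraph{Paper structure} Section \ref{sec:pre} contains notation and quoted results. In Section \ref{sec:typ} we list the properties of random graphs that we use, and in Section \ref{sec:id} we find the approximate shape of the extremal subgraphs. We prove Theorem \ref{thm:1} in Section \ref{sec:p1}, and Theorems \ref{thm:2} and \ref{thm:3} in Section \ref{sec:p2}. The appendix verifies the properties from Section \ref{sec:typ}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notation}

Throughout, $V=[n]$, $D=np\ge\log n$ and $\lambda=10^{-6}D$.

For a graph $H$, let $e_H(A)$ be the number of edges inside $A$, and let $e_H(A,B)$ be the number of ordered pairs $(a,b)\in A\times B$ with $ab\in E(H)$. We write $d_H(v,A)$ for the number of neighbours of $v$ in $A$, and $N_H(A)$ for the set of vertices outside $A$ with a neighbour in $A$. The subscript is omitted when $H=G$. We let $\lf(H)=|V(H)|-\pc(H)$. This is the largest number of edges in a linear forest of $H$, that is, in a union of vertex disjoint paths.

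A \emph{partition} is always an ordered partition $\pi=(S,W,Z)$ of $V$, with empty parts allowed. We let $F_H(\pi)$ be the set of edges of $H$ that meet $S$ and miss $W$. The \emph{weight} and the \emph{capacity} of $\pi$ are
\[
\omega(\pi)=2|W|+|Z|,\qquad \capa(\pi)=e(G)-|F_G(\pi)|.
\]
Thus $\capa(\pi)$ counts the edges of $G$ that meet $W$ or lie inside $Z$. A partition is a $k$-barrier if and only if $Z\ne\emptyset$ and $\omega(\pi)=n-k+1$.

\subsection*{Auxiliary results}

We use the max-flow min-cut theorem, the inequalities of Hoeffding and Bernstein, and the following three results. The first two can be found in \cite{AS}.

\begin{lemma}[Chernoff bounds]\label{lem:ch}
Let $X$ be a binomial random variable. If $\mathbb EX\le\mu\le t$, then $\pr(X\ge t)\le e^{-\mu}(e\mu/t)^t$. If $0<t\le\mu\le\mathbb EX$, then the same bound holds for $\pr(X\le t)$.
\end{lemma}

\begin{lemma}[Local lemma]\label{lem:lll}
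Suppose that each of finitely many events has probability at most $q$, and is mutually independent of all but at most $m$ of the others. If $eq(m+1)\le1$, then with positive probability none of the events occurs.
\end{lemma}

\begin{lemma}[Linear arboricity, N.~Alon \cite{NA}]\label{lem:la}
As $\Delta\to\infty$, every graph of maximum degree at most $\Delta$ is a union of at most $(1/2+o(1))\Delta$ linear forests.
\end{lemma}

\section{Typical graphs and their structure}\label{sec:typ}

Call a vertex of $G$ \emph{small} if its degree is at most $D/100$, and \emph{tiny} if its degree is at most $10^{-4}D=100\lambda$. Below, $\xi>0$ is an absolute constant, which is chosen in the appendix.

\begin{defin}
A graph $G$ on $V$ is \emph{$p$-typical} if it has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $\big|e(A,B)-p|A||B|\big|\le D^{2/3}n$ for all $A,B\subseteq V$.
\item $e(A)\le\big(12+2D\sqrt{|A|/n}\big)|A|$ for all $A\subseteq V$.
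\item $\Delta(G)\le8D$.
\item There are at most $\sqrt n$ small vertices, and any two of them are at distance at least $5$.
\item Let $Z\subseteq V$ with $|Z|\ge n/2$, and let $J$ be obtained from $G[Z]$ by deleting at most $\xi Dn$ edges. Let $M$ be a set of at most $\xi n$ disjoint pairs in $Z$, which need not be edges of $G$. If $d_J(v,Z\setminus V(M))\ge\lambda/10$ for all $v\in Z$, then $J\cup M$ has a Hamilton cycle that contains $M$.
\end{enumerate}
\end{defin}

Property (P5) is a version, allowing adversarial deletions, of a property of the strong $4$-core proved by Anastos \cite{An}. We will turn Hamilton cycles through an auxiliary matching into path covers as in \cite[Section 4]{AA}. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:typ}
If $np\ge\log n$, then $G(n,p)$ is $p$-typical with high probability. Moreover, with high probability every $G_t$ with $\delta(G_t)\ge2$ has $t\ge\frac12n\log n$ and is $p$-typical for $p=t/\binom n2$.
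\end{lemma}

Until the end of Section \ref{sec:p1}, $G$ is a fixed $p$-typical graph and $n$ is large. All asymptotic estimates are uniform in $G$, $p$ and $k$.

\begin{lemma}\label{lem:marg}
Let $(S,W,Z)$ be a partition with $|Z|\ge n/2$, and let $S'$ be the set of vertices in $S$ that are not tiny. If $|S'|>|W|$, then $e(S',Z)\ge50\lambda|S'|$.
\end{lemma}

\begin{proof}
By (P4) every vertex has at most one tiny neighbour. Hence
\[
e(S',Z)\ge(100\lambda-1)|S'|-2e(S'\cup W).
\]
Since $|S'\cup W|\le2|S'|$, the claim follows from (P2) if $|S'|\le\eta n$, where $\eta>0$ is a small absolute constant. Otherwise (P1) gives $e(S',Z)\ge D|S'|/3$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $M$ be a matching on $V$. Let $\mathcal N$ be a family of subsets of $V$, each of size between $\lambda$ and $8D$, such that no vertex lies in more than $9D$ of them. Then there are $M^*\subseteq M$ with $|M^*|\ge|M|/2$ and disjoint sets $V_0,\dots,V_3\subseteq V$ such that, for all $N\in\mathcal N$ and all $i$,
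\[
|N\cap V_i|\ge0.245|N|\qquad\text{and}\qquad|(N\cap V_i)\setminus V(M^*)|\ge|N|/10.
\]
\end{lemma}

\begin{proof}
Independently and uniformly, place each vertex in one of $V_0,\dots,V_3$ and each edge of $M$ in one of $M_1,M_2$. The variables $|N\cap V_i|$ and $|(N\cap V_i)\setminus V(M_a)|$ have means at least $|N|/4$ and $|N|/8$, respectively. Each is a sum of at most $|N|$ independent variables with values in $[0,2]$. So, for a given $N$, the probability that some required inequality fails for $M^*=M_1$ or for $M^*=M_2$ is $e^{-\Omega(D)}$. This event shares random choices with $O(D^2)$ others. By Lemma \ref{lem:lll} we can avoid all these events. Let $M^*$ be the larger of $M_1$ and $M_2$.
\end{proof}

\section{Identifying the extremal subgraphs}\label{sec:id}

We first show that every graph has an approximate barrier.

\begin{lemma}\label{lem:cover}
For every graph $H$ on $V$ there is a partition $\pi$ with $\omega(\pi)\le\lf(H)+o(n)$ and $|F_H(\pi)|=o(Dn)$.
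\end{lemma}

\begin{proof}
Let $K=\lceil\sqrt D\rceil$. Replace each edge of $H$ by two opposite arcs, and take a largest set of arcs in which all in-degrees and out-degrees are at most $K$. Let $m$ be its size. By the max-flow min-cut theorem there are $A,B\subseteq V$ with
\[
m=K(|A|+|B|)+e_H(V\setminus A,V\setminus B).
\]
Put $S=V\setminus(A\cup B)$, $W=A\cap B$ and $Z=A\triangle B$. Then $\omega(\pi)=|A|+|B|$, and the last term counts every edge of $F_H(\pi)$ at least once. Hence $K\omega(\pi)+|F_H(\pi)|\le m$.

Let $H_i$ consist of the edges of $H$ from which exactly $i$ arcs were taken. Colouring alternately along Euler tours (after joining the vertices of odd degree to an auxiliary vertex) splits $H_1$ into two graphs, in each of which every $v$ has degree at most $d_{H_1}(v)/2+1$. The larger of the two, together with $H_2$, has at least $m/2$ edges and maximum degree at most $K+1$. Lemma \ref{lem:la} now gives $m\le(1+o(1))K\lf(H)$, and both claims follow.
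\end{proof}

Define $g(x)=\max\{x^2/2,\ x/2-x^2/8\}$ for $0\le x\le2$. The first term is the larger one exactly when $x>4/5$, and the slope of $g$ lies between $0.3$ and $2$. The following stability lemma produces the two regimes in our results.

\begin{lemma}\label{lem:stab}
Let $\ell=n-k$. Suppose that a spanning subgraph $H$ of $G$ and a partition $\pi=(S,W,Z)$ satisfy
\[
e(H)\ge e(G)-\beta_k(G)\qquad\text{and}\qquad|F_H(\pi)|+\lambda\omega(\pi)\le\lambda\ell+o(Dn).
\]
Then $e(H)=(g(\ell/n)+o(1))Dn$, $\omega(\pi)=\ell+o(n)$ and $|F_H(\pi)|=o(Dn)$. The graph $H$ contains all but $o(Dn)$ of the edges counted by $\capa(\pi)$. Moreover, one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item $|W|=o(n)$ and $k\le(1/5+o(1))n$.
\item $|Z|=o(n)$ and $k\ge(1/5-o(1))n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=|W|/n$, $b=|Z|/n$, $x=2a+b$ and $y=\ell/n$. By (P1),
\[
\capa(\pi)=(f(a,b)+o(1))Dn,\qquad\text{where } f(a,b)=a-a^2/2+b^2/2.
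\]
Applying the same estimate to a $k$-barrier with $W=\emptyset$ and to one with $|Z|\le2$ gives $e(H)\ge(g(y)-o(1))Dn$. For $x>0$ we have the identity
\[
f(a,b)=\frac bx\cdot\frac{x^2}2+\frac{2a}x\Big(\frac x2-\frac{x^2}8\Big)-\frac34ab,
\]
so $f(a,b)\le g(x)-\frac34ab$, which also holds for $x=0$.

The second assumption gives $x\le y+o(1)$ and $|F_H(\pi)|\le(10^{-6}(y-x)+o(1))Dn$. Suppose that $H$ misses $\gamma Dn$ of the edges counted by $\capa(\pi)$. Then
\begin{align*}
g(y)-o(1)\le\frac{e(H)}{Dn}&\le f(a,b)-\gamma+10^{-6}(y-x)+o(1)\\
&\le g(x)-\tfrac34ab-\gamma+10^{-6}(y-x)+o(1).
\end{align*}
The slope of $g$ is at least $0.3$, so $x=y+o(1)$. It follows that $\gamma=o(1)$, that $ab=o(1)$, and that both $e(H)/(Dn)$ and $f(a,b)$ equal $g(y)+o(1)$. This proves everything except the dichotomy.

Since $ab=o(1)$, the smaller of $a,b$ is $o(1)$. If $b=o(1)$, then $y/2-y^2/8\ge g(y)-o(1)$. Thus $y\le4/5+o(1)$, and (II) holds. If $a=o(1)$, then $y^2/2\ge g(y)-o(1)$. Thus either $y\ge4/5-o(1)$ and (I) holds, or $y=o(1)$ and (II) holds.
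\end{proof}

Note that $|Z|\ge(0.8-o(1))n$ in case (I), while $|W|\le(0.4+o(1))n$ and $|S|\ge(0.6-o(1))n$ in case (II).

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

Clearly $r_1(G)=\beta_1(G)=0$. For $k\ge2$ the theorem follows from Lemma \ref{lem:typ} together with Lemmas \ref{lem:A} and \ref{lem:B} below.

\subsection{Theorem \ref{thm:1} for $d_{k-1}\le100\lambda$}

\begin{lemma}\label{lem:A}
Suppose that $\delta(G)\ge2$, $k\ge2$ and $d_{k-1}\le100\lambda$. Then
\[
r_k(G)=\beta_k(G)=\iota_k(G)=d_1+\dots+d_{k-1}.
\]
\end{lemma}

\begin{proof}
We have $r_k\le\beta_k\le\iota_k\le d_1+\dots+d_{k-1}$. Let $F$ be $k$-optimal and put $H=G-F$. By (P4), $k-1\le\sqrt n$, and so $|F|\le10^{-4}D\sqrt n$.

Start with $U=\emptyset$, and let $Z$ be the set of vertices that are not small. As long as some $v\in Z$ has $d_H(v,Z)<D/1000$, move it from $Z$ to $U$. Every vertex has at most one small neighbour. Therefore, while $|U|\le\lceil\sqrt n\rceil$, property (P2) gives
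\begin{equation}\label{eq:U}
e_F(U,Z)\ge\Big(\frac D{100}-\frac D{1000}-1\Big)|U|-2e(U)\ge\frac D{200}|U|.
\end{equation}
By the bound on $|F|$, the size of $U$ never reaches $\lceil\sqrt n\rceil$. Hence \eqref{eq:U} holds for the final sets $U$ and $Z$.

Let $T_0$, $T_1$ and $T_2$ be the sets of small vertices $v$ for which $d_H(v,Z)$ is $0$, $1$ and at least $2$, respectively. We build a set $M$ of pairs in $Z$. For each vertex of $T_2$, add a pair of its $H$-neighbours in $Z$. Then group the vertices of $T_1$ into $\lfloor|T_1|/2\rfloor$ couples, and for each couple add the pair formed by their $H$-neighbours in $Z$. By (P4) these pairs are disjoint, and every vertex has at most two neighbours in $V(M)$. So by (P5) the graph $H[Z]\cup M$ has a Hamilton cycle that contains $M$.

In this cycle, replace each pair coming from $T_2$ by the path of length two through its small vertex. If $|T_1|\le1$, we obtain a cycle of $H$ on $Z\cup T_2$, and hence one path that covers $Z\cup T_1\cup T_2$. Otherwise, delete the pairs coming from $T_1$, and attach the coupled vertices to the ends of the resulting paths. An uncoupled vertex of $T_1$ forms a path by itself. Covering $U\cup T_0$ by single vertices, we get in both cases
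\begin{equation}\label{eq:k}
k\le\pc(H)\le|U|+q+1,\qquad\text{where } q=|T_0|+\lfloor|T_1|/2\rfloor.
\end{equation}

A vertex $v\in T_i$ with $i\le1$ has $d_F(v,Z)=d(v)-d(v,U)-i$, and at most $|U|$ edges join $U$ to small vertices. Together with \eqref{eq:U}, this gives
\[
|F|\ge\Big(\frac D{200}-1\Big)|U|+\sum_{v\in T_0}d(v)+\sum_{v\in T_1}(d(v)-1).
\]
Since $\delta(G)\ge2$, a couple $\{u,v\}\subseteq T_1$ contributes at least $d(u)$. So the two sums add up to at least $d_1+\dots+d_q$. Also $D/200-1\ge d_{k-1}$, and $|U|\ge k-1-q$ by \eqref{eq:k}. Hence $|F|\ge d_1+\dots+d_{k-1}$.
\end{proof}

\subsection{Theorem \ref{thm:1} for $d_{k-1}>100\lambda$}

In this range we prove more. The idea is to choose a partition in which the edges of the extremal subgraph that violate the barrier structure have small maximum degree. These edges then lengthen a linear forest by one for every $O(\lambda)$ of them. We could instead spend the same length on enlarging $W$ or $Z$, and this would keep many more edges.

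\begin{lemma}\label{lem:B}
Suppose that $k\ge2$ and $d_{k-1}>100\lambda$. Then every $k$-optimal set equals $F_G(\pi')$ for some $k$-barrier $\pi'$. In particular, $r_k(G)=\beta_k(G)$.
\end{lemma}

\begin{proof}
Let $F$ be $k$-optimal, $H=G-F$ and $\ell=n-k$. Then $\lf(H)\le\ell$, and
\begin{equation}\label{eq:max}
\text{no $k$-barrier has capacity larger than $e(H)$.}
\end{equation}
So it suffices to find a $k$-barrier $\pi'$ with $F_H(\pi')=\emptyset$.

Choose a partition $\pi=(S,W,Z)$ that minimizes $|F_H(\pi)|+\lambda\omega(\pi)$, and write $L=F_H(\pi)$. Thus $e(H)\le\capa(\pi)+|L|$. By Lemma \ref{lem:cover} and \eqref{eq:max}, Lemma \ref{lem:stab} applies to $H$ and $\pi$. The minimized quantity does not drop if we move a vertex from $Z$ to $S$, from $W$ to $Z$, or from $S\cup Z$ to $W$. These three moves give, in order,
\begin{equation}\label{eq:loc}
d_H(z,Z)\ge\lambda\ \ (z\in Z),\qquad d_H(w,S)\ge\lambda\ \ (w\in W),\qquad\Delta(L)\le2\lambda.
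\end{equation}

By the last inequality, $L$ contains a matching $M$ with $|M|=\lceil|L|/(4\lambda)\rceil=o(n)$. Apply Lemma \ref{lem:split} to $M$ and to the sets $N_H(z)\cap Z$ for $z\in Z$ and $N_H(w)\cap S$ for $w\in W$. In case (II), include also the blocks of a division of $S$ into sets of size between $\lambda$ and $3\lambda$. The assumptions hold by (P3) and \eqref{eq:loc}. We obtain sets $V_0,\dots,V_3$ and a matching $M^*\subseteq L$ with
\begin{equation}\label{eq:M}
|L|\le8\lambda|M^*|.
\end{equation}

\begin{claim}
For every set $Y$ of at most four vertices, $H$ has a linear forest with $2|W|$ edges, all of them between $W$ and $S\setminus(V(M^*)\cup Y)$.
\end{claim}

To prove the claim, let $S_i=(S\cap V_i)\setminus(V(M^*)\cup Y)$ for $0\le i\le3$. Split $W$ as evenly as possible into $W_1,W_2,W_3$. We show that each $W_i$ can be matched in $H$ into each $S_{i'}$.

If not, then by Hall's theorem some $A\subseteq W_i$ has fewer than $|A|$ $H$-neighbours in $S_{i'}$. Together with $A$ these neighbours span at least $(\lambda/10-4)|A|$ edges, so $|A|=\Omega(n)$ by (P2). This is impossible in case (I). In case (II) we have $|A|\le0.134n$, while summing over the blocks gives $|S_{i'}|\ge0.245|S|-o(n)\ge0.146n$. So there is $B\subseteq S_{i'}$ with $|B|\ge n/100$ and $e_H(A,B)=0$. By (P1), $H$ then misses $\Omega(Dn)$ edges of $G$ that meet $W$, contrary to Lemma \ref{lem:stab}.

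Now match each $W_i$ into $S_{i-1}$ and into $S_i$. In the sequence $S_0,W_1,S_1,W_2,S_2,W_3,S_3$, every vertex has at most one neighbour in the preceding set and at most one in the following set. Hence the union of the six matchings is a linear forest, and the claim follows.

\medskip\noindent\textbf{Case (I).} Suppose that $b$ edges of $M^*$ have an end in $Z$. Group these ends into a set $M'$ of $\lfloor b/2\rfloor$ disjoint pairs. By Lemma \ref{lem:stab} and the choice of $M^*$, property (P5) applies, and $H[Z]\cup M'$ has a Hamilton cycle that contains $M'$.

If $b\ge2$, delete $M'$ from the cycle and add the $2|M'|$ edges of $M^*$ that meet $V(M')$. This gives a linear forest with $|Z|+\lfloor b/2\rfloor$ edges. If $b\le1$, open the cycle at a suitable vertex to obtain a path with $|Z|-1+b$ edges. In both cases we have at least $|Z|-1+b/2$ edges. Add the edges of $M^*$ inside $S$ and the forest from the claim. These three linear forests are vertex disjoint, so
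\[
\ell\ge2|W|+|Z|-1+|M^*|/2.
\]
Put $j=\ell+1-\omega(\pi)$. Then $j\ge0$, and $|L|\le16\lambda j$ by \eqref{eq:M}.

Suppose that $j\ge1$. We have $|S|=|W|+k-1+j$, and at most $k-2$ vertices are tiny. So $S$ contains more than $|W|+j$ vertices that are not tiny. By Lemma \ref{lem:marg}, some $j$ of them send at least $50\lambda j$ edges of $G$ to $Z$. Moving them to $Z$ gives a $k$-barrier of capacity at least $\capa(\pi)+50\lambda j>e(H)$, contrary to \eqref{eq:max}. Hence $j=0$ and $L=\emptyset$, and we may take $\pi'=\pi$.

\medskip\noindent\textbf{Case (II).} Since $|Z|=o(n)$, property (P2) and \eqref{eq:loc} force $Z=\emptyset$. So $L$ lies inside $S$. Put $j=\ell-2|W|$. Adding $M^*$ to the forest from the claim shows that $j\ge|M^*|$, and so $|L|\le8\lambda j$.

Suppose that $j\ge2$. Move a vertex of maximum degree in $G[S]$ from $S$ to $W$, and do so $\lfloor j/2\rfloor$ times in total. Throughout we have $|S|\ge n/2$, so by (P1) each move raises the capacity by at least $0.4D$. Then move one or two vertices from $S$ to $Z$, so that the weight becomes $\ell+1$. This gives a $k$-barrier of capacity at least $\capa(\pi)+0.1Dj>e(H)$, contrary to \eqref{eq:max}.

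Hence $j\in\{0,1\}$. If $L$ contained $j+1$ edges, then the claim, with $Y$ the set of their ends, would give a linear forest with $\ell+1$ edges. Thus $|L|\le j$. Move $j+1$ vertices from $S$ to $Z$, including the ends of the edge of $L$ if there is one. The resulting $k$-barrier $\pi'$ has $F_H(\pi')=\emptyset$.
\end{proof}

\section{Proof of Theorem \ref{thm:2} and Theorem \ref{thm:3}}\label{sec:p2}

In this section \eqref{eq:thr} holds and $G\sim G(n,p)$. With high probability $G$ is $p$-typical and $\delta(G)\ge2$. In this event Lemma \ref{lem:stab} applies to every cheapest $k$-barrier $\pi$, with $H=G-F_G(\pi)$. We say that $\pi$ has \emph{type} (I) or (II) accordingly.

For $0<\kappa<1/2$ define
\[
I(\kappa)=(1-\kappa)\log\frac{1-\kappa}\kappa-(1-2\kappa).
\]

\begin{lemma}\label{lem:cav}
Fix $0<\kappa_0<\kappa<1/2$, and suppose that $I(\kappa)D\ge2.01\log n$. With high probability, for every $2\le k\le\kappa_0n$ with $d_{k-1}>100\lambda$, every cheapest $k$-barrier of type (I) has $W=\emptyset$.
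\end{lemma}

\begin{proof}
For a vertex $w$ and an integer $k$, consider the $k$-barriers with $w\in W$ and $|Z|\ge n/2$. If there are any, let $\pi_{w,k}$ be one of least cost, with ties broken by a fixed ordering of the partitions. Let $S_{w,k}$ be its first part. No edge at $w$ contributes to the cost of these barriers, so $\pi_{w,k}$ is determined by $G-w$. Given $G-w$, the variable $d(w,S_{w,k})$ is therefore binomial with parameters $|S_{w,k}|$ and $p$.

Let $\eta>0$ be a small absolute constant. By Lemma \ref{lem:ch}, each of the implications
\begin{equation}\label{eq:imp}
\begin{aligned}
|S_{w,k}|\le\kappa n\ &\Longrightarrow\ d(w,S_{w,k})<(1-\kappa)D,\\
|S_{w,k}|\le\eta n\ &\Longrightarrow\ d(w,S_{w,k})<50\lambda
\end{aligned}
\end{equation}
fails with probability at most $n^{-2.01}$. Indeed, the two bounds are $e^{-I(\kappa)D}$ and $(e\eta D/(50\lambda))^{50\lambda}$. So with high probability $G$ is $p$-typical and \eqref{eq:imp} holds for all $w$ and $k$.

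Now let $k$ be as in the statement, and suppose that some cheapest $k$-barrier of type (I) has a vertex $w\in W$. Then $\pi_{w,k}=(S,W,Z)$ is also a cheapest $k$-barrier. It has type (I), because $|Z|\ge n/2$. Hence $|S|\le(\kappa_0+o(1))n$ and $|Z|\ge(1-\kappa_0-o(1))n$.

For $v\in S$, moving both $v$ and $w$ to $Z$ gives a $k$-barrier, and changes the cost by $d(w,S\setminus\{v\})-d(v,Z)$. Therefore
\[
d(w,S)\ge\max_{v\in S}d(v,Z).
\]
If $|S|>\eta n$, then the right side is at least $(1-\kappa_0-o(1))D$ by (P1). If $|S|\le\eta n$, then it is at least $50\lambda$ by Lemma \ref{lem:marg}, since $|S|=|W|+k-1$ and at most $k-2$ vertices are tiny. Both cases contradict \eqref{eq:imp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Part (i) is Lemma \ref{lem:A}.

For (ii), by Lemma \ref{lem:A} we may assume that $d_{k-1}>100\lambda$. A cheapest $k$-barrier has type (I). Since $I(0.041)>2.1$, Lemma \ref{lem:cav} with $\kappa_0=0.04$ and $\kappa=0.041$ shows that it has $W=\emptyset$. Hence $r_k(G)=\beta_k(G)=\iota_k(G)$.

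Next we show that a cheapest barrier of type (II) has $|Z|\le2$, which proves (iii). Suppose that $|Z|\ge3$. By (P2), every non-empty subset of $Z$ induces a graph of average degree $o(D)$. So we can move two vertices from $Z$ to $S$ and lose only $o(D)$ capacity. Moving a vertex of maximum degree in $G[S]$ to $W$ then restores the weight, and gains at least $0.4D$ by (P1). This gives a cheaper barrier, a contradiction.

For (iv), Lemma \ref{lem:ch} shows that a given vertex is small with probability at most $e^{-0.9D}$. So with high probability no vertex is small. By Lemma \ref{lem:B}, every $k$-optimal set equals $F_G(\pi)$ for a cheapest $k$-barrier $\pi$. If $\pi$ has type (II), then $|Z|\le2$ and $k\ge(1/5-o(1))n$. If $\pi$ has type (I), then $k\le0.2005n$. Since $4I(0.201)>2.01$, Lemma \ref{lem:cav} with $\kappa_0=0.2005$ and $\kappa=0.201$ gives $W=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
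Suppose that $k/n\to\kappa>0$. By Theorem \ref{thm:1}, Lemma \ref{lem:stab} and (P1),
\[
r_k(G)=\big(\tfrac12-g(1-\kappa)+o(1)\big)n^2p,
\]
which is the stated value.

Suppose that $k=o(n)$. By Theorem \ref{thm:2}(ii), $r_k(G)=\sum_{v\in S}d(v)-e(S)$ for some set $S$ of $k-1$ vertices. Let $S'$ consist of the vertices in $S$ that are not small. By (P4) and (P2),
\[
e(S)\le e(S')+|S'|=o(D)\cdot|S'|=o\Big(\sum_{v\in S}d(v)\Big).
\]
Hence $r_k(G)\ge(1-o(1))(d_1+\dots+d_{k-1})$. Isolating $k-1$ vertices of least degree gives the upper bound.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:1} determines $r_k$ for all $k$, but Theorem \ref{thm:2} does not always tell us which barrier is cheapest. When $np<4\log n$ and $n/25<k\le(1/5+o(1))n$, we do not know whether a barrier with $W\ne\emptyset$ and $|Z|>2$ can be cheaper than both extreme kinds. By Lemma \ref{lem:stab}, a cheapest barrier of this form has $|W|=o(n)$, and it saves only $o(n^2p)$ edges.

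It would also be interesting to find an exact formula below the Hamiltonicity threshold. There a vertex of degree one accounts for half of a path, and barriers do not detect this.

\appendix
\section{Proof of Lemma \ref{lem:typ}}

We first show that if $D\ge\log n$, then $G\sim G(n,p)$ fails each of (P1), (P2), (P3) and (P5) with probability $O(n^{-4})$, uniformly in $p$.

The variable $e(A,B)$ is a sum of independent variables in $[0,2]$. Its mean is at most $Dn$ and is within $n$ of $p|A||B|$. By Bernstein's inequality, (P1) fails with probability at most $4^n\exp(-\Omega(D^{1/3}n))$. By Lemma \ref{lem:ch}, a given set of $a=xn$ vertices violates (P2) with probability at most $(e\sqrt x/4)^{12a}$. There are at most $(e/x)^a$ such sets, so (P2) fails with probability at most
\[
\sum_{a=1}^n\big((a/n)^5/30\big)^a=O(n^{-5}).
\]
Property (P3) fails with probability at most $n(e/8)^{8D}=O(n^{-4})$.

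For (P5) we use P\'osa's rotations \cite{P}, together with a union bound over sparse expanding subgraphs as in \cite{BKS,LS}. Choose absolute constants $\rho$, $\eta$ and $\xi$ in this order, each sufficiently small in terms of the previous ones. Consider a triple $(Z,M,\Gamma)$, where $|Z|\ge n/2$, $M$ is a set of at most $\xi n$ disjoint pairs in $Z$, and $\Gamma$ is a graph on $Z$. Call it \emph{expanding} if $\Gamma$ is connected and
\[
|N_\Gamma(A)\setminus V(M)|>2|A|\qquad\text{for all $A\subseteq Z$ with }1\le|A|\le n/10.
\]
Call it \emph{complete} if $\Gamma\cup M$ has a Hamilton cycle that contains $M$. A path in $\Gamma\cup M$ is \emph{legal} if every pair of $M$ that meets the path is one of its edges. A pair $xy\notin E(\Gamma)$ in $Z$ is a \emph{booster} if adding it to $\Gamma$ makes the triple complete or increases the length of a longest legal path.

\medskip\noindent\emph{Step 1. An expanding triple that is not complete has at least $n^2/200$ boosters.}

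Let $P=v_0\dots v_m$ be a longest legal path. The ends of a longest legal path have no $\Gamma$-neighbour outside it, since we could append that neighbour, followed by its partner in $M$ if it has one. Suppose that $v_mv_i\in E(\Gamma)$, where $i\le m-2$ and $v_i\notin V(M)$. Replacing $v_iv_{i+1}$ by $v_iv_m$ gives another longest legal path, which ends at $v_{i+1}$. Let $R$ be the set of ends, including $v_m$, obtained by sequences of such rotations with $v_0$ fixed.

We claim that every $y\in N_\Gamma(R)\setminus V(M)$ is adjacent on $P$ to a vertex of $R$. Suppose not. The vertex $y$ lies on $P$, and every edge deleted by a rotation has an end in $R$. So $y$ has the same neighbours on every rotated path as it has on $P$. Take a rotated path that ends at a $\Gamma$-neighbour of $y$, and rotate it at $y$. This puts a $P$-neighbour of $y$ into $R$, a contradiction.

Hence $|N_\Gamma(R)\setminus V(M)|\le2|R|$, and so $|R|>n/10$. For each $x\in R$, repeat the argument with the end $x$ fixed. We obtain at least $n^2/200$ pairs $xy$ that are the ends of a longest legal path. Adding such a pair closes a cycle $C$. If $C$ spans $Z$, then the triple becomes complete. Otherwise $\Gamma$ has an edge $vu$ with $v\in V(C)$ and $u\notin V(C)$. Delete an edge of $C$ at $v$ that is not in $M$, and append $u$, followed by its partner if it has one. This gives a longer legal path. In both cases $xy$ cannot already be an edge of $\Gamma$, so it is a booster.

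\medskip\noindent\emph{Step 2. With probability $1-e^{-\Omega(Dn)}$, for every expanding triple that is not complete and has $\Gamma\subseteq G$ and $e(\Gamma)\le2\rho Dn$, at least $Dn/400$ boosters are edges of $G$.}

The boosters are determined by the triple and are not edges of $\Gamma$. By Step 1 and Lemma \ref{lem:ch}, a given triple violates the statement with probability at most $p^{e(\Gamma)}e^{-Dn/1600}$. There are at most $2^n$ choices for $Z$, and at most $n^{2\xi n}\le e^{2\xi Dn}$ choices for $M$. So the failure probability is at most
\[
2^ne^{2\xi Dn-Dn/1600}\sum_{m\le2\rho Dn}\binom{\binom n2}mp^m\le2^ne^{2\xi Dn-Dn/1600}\,n^2\Big(\frac e{4\rho}\Big)^{2\rho Dn}=e^{-\Omega(Dn)}.
\]

\medskip\noindent\emph{Step 3. Properties (P1) and (P2) and the event in Step 2 imply (P5).}

Let $Z$, $J$ and $M$ be as in (P5). By (P1), any two disjoint subsets of $Z$ of size at least $\eta n$ are joined by at least $\eta^2Dn/2$ edges of $J$. Keep each edge of $J$ independently with probability $\rho/2$. Since $4^ne^{-\rho\eta^2Dn/4}=o(1)$, some outcome has at most $\rho Dn/2$ edges and still joins every two such sets. For each $v\in Z$, add $\lceil\rho D/4\rceil$ edges of $J$ from $v$ to $Z\setminus V(M)$. The resulting graph $\Gamma\subseteq J$ has at most $\rho Dn$ edges.

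Suppose that $1\le|A|\le n/10$ and $|N_\Gamma(A)\setminus V(M)|\le2|A|$. Then some set of at most $3|A|$ vertices spans at least $\rho D|A|/8$ edges, so $|A|\ge\eta n$ by (P2). But then
\[
|N_\Gamma(A)\setminus V(M)|\ge n/2-n/10-\eta n-2\xi n>2|A|,
\]
a contradiction. In particular, every component of $\Gamma$ has more than $n/10$ vertices. Any two such sets are joined by an edge, so $\Gamma$ is connected. Thus $(Z,M,\Gamma)$ is expanding, and it remains so when edges are added.

Since $\xi<1/400$, Step 2 provides a booster in $J$ as long as the triple is not complete and $e(\Gamma)\le2\rho Dn$. After at most $n\le\rho Dn$ additions the triple is complete. This proves (P5).

\medskip
We turn to (P4). If $D\ge6\log n$, then by Lemma \ref{lem:ch} there is a small vertex with probability at most $ne^{-0.9D}\le n^{-4}$. For the remaining range, couple all the binomial random graphs and the process by giving the pairs independent uniform labels. Let
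\[
G^-=G(n,\log n/n)\subseteq G^+=G(n,7\log n/n),
\]
and let $Q$ be the set of vertices of degree at most $0.06\log n$ in $G^-$. By Lemma \ref{lem:ch}, a given vertex has at most $0.06\log n$ $G^-$-neighbours outside a given set of at most five vertices with probability at most $n^{-3/4}$. Hence $\mathbb E|Q|\le n^{1/4}$. Also, the expected number of paths of length at most $4$ in $G^+$ that join two vertices of $Q$ is $O(n\log^4n\cdot n^{-3/2})=o(1)$. So with high probability every graph between $G^-$ and $G^+$ satisfies (P4), for every $D\le6\log n$. This completes the proof for $G(n,p)$.

Finally, consider the process. With high probability $\delta(G^-)<2$, $e(G^+)>3n\log n$, and $\delta(G_t)<2$ for all $t<\frac12n\log n$. Put $p=t/\binom n2$. Then every $G_t$ with $\delta(G_t)\ge2$ has $D\ge\log n$, and it lies between $G^-$ and $G^+$ if $D\le6\log n$. This gives (P4) in that range. All the other failure probabilities above are $O(n^{-4})$. The graph $G(n,p)$ has exactly $t$ edges with probability $\Omega(1/n)$, so these probabilities are $O(n^{-3})$ for $G_t$. A union bound over $t$ finishes the proof. \qed

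\end{document}
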